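\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator{\opt}{opt}

\title{A Greedy Sweep for the Chamberlin-Courant Voting Rule\\
on Single-Peaked Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that an optimal Chamberlin-Courant committee for a single-peaked profile with $n$ voters and $m$ candidates can be found in almost linear time.
Sornat, Vassilevska Williams and Xu (2022) obtained the bound $\Oh(nm\log n+m^{1+o(1)})$ by combining a reduction to Monge graphs, a data structure for edge weights, and parametric search.
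We replace all three with one greedy sweep over weighted intervals.
The sweep lowers the weights so that the optimum with $k$ seats before it equals the optimum with $k-1$ seats after it.
Repeating it with a binary heap solves the problem in $\Oh(nm\log n)$ time.
\end{abstract}

\section{Introduction}

We consider the problem of computing winners under the Chamberlin-Courant voting rule (CC)~\cite{CC83}.
Each of $n$ voters assigns a misrepresentation value to each of $m$ candidates, and is represented in a committee by the member with the smallest value.
The rule selects $k$ candidates for which the sum of the voters' misrepresentations is smallest.

The problem is $\mathsf{NP}$-hard~\cite{PRZ08}, but it becomes tractable on single-peaked (SP) profiles, where the candidates lie on an axis and every voter's misrepresentation first falls and then rises along it.
For this case, Betzler et al.~\cite{BSU13} gave an $\Oh(nm^2)$-time dynamic program.
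The main theorem of Sornat, Vassilevska Williams and Xu~\cite[Theorem~8]{SVX22} brings the running time down to $\Oh(nm\log n+m^{1+o(1)})$, provided that an SP-axis is given or some vote is a linear order.
This is almost linear in the size of the input.
We show that the same theorem has an elementary proof.

\subsection{Our Contribution}

In Theorem~\ref{thm:main} we solve CC on SP profiles in deterministic $\Oh(nm\log n)$ time.
The hypotheses are those of~\cite{SVX22}: in particular, misrepresentations are arbitrary non-negative reals, and ties are allowed.

We view a vote as a chain of nested weighted intervals, so that a committee pays for the intervals it misses (Lemma~\ref{lem:intervals}).
If the leftmost member of a committee is $x$, then the committee pays for all intervals that end before $x$, and this member is of use only for intervals that start at or before $x$.
Our sweep lowers weights greedily until, for every $x$, the new weight of the second group is at most the old weight of the first.
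After that, the leftmost member can be dropped for free.
The key fact is that the converse holds too, so one sweep is worth exactly one seat (Lemma~\ref{lem:seat}).
After $k$ sweeps the empty set is optimal, and we recover a committee by going back through the sweeps.
All the sweeps together are fast because a weight that has dropped to zero never returns (Lemma~\ref{lem:time}).

Given the axis, the proof uses no outside result other than the binary heap.
When the axis is not given, we find it with the same recognition algorithm as~\cite{SVX22}.

\subsection{Related Work}

We begin with the two papers closest to ours, one in its result and the other in its method.

\paragraph{The paper of Sornat, Vassilevska Williams and Xu~\cite{SVX22}.}
Their proof reduces CC to finding a shortest path with a prescribed number of edges, as Constantinescu and Elkind~\cite{CE21} did for single-crossing profiles.
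It then verifies that the edge weights are Monge, builds a data structure for evaluating them, and calls the algorithm of Schieber~\cite{Sch98}, which is based on recursive parametric search, or that of Aggarwal and Park~\cite{AP88} for small $k$.
The last step can be made lighter.
One may call the recent $\Oh(m\log m)$-query algorithm of Chi and Lian~\cite{CL26} instead.
One may also assume $k<n$, as Betzler et al.~\cite{BSU13} do and as we do below, and run $k$ rounds of matrix searching~\cite{AKMSW87}, which would also remove the $m^{1+o(1)}$ term.
Both variants still need the Monge graph, the data structure and a matrix-searching algorithm.
Our proof needs none of these.

\paragraph{The paper of Felsner and Wernisch~\cite{FW98}.}
Felsner and Wernisch find a largest union of $k$ chains in a planar point set by solving the problem for $k-1$ on a derived point set, Viennot's skeleton~\cite{Vie77}, and lifting the solution.
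Our recursion follows this pattern, with the lowered weights in the role of the skeleton.
The problem and the construction are different, and we use none of their results.

\medskip
The remaining works supply individual ingredients or treat neighbouring problems.

\paragraph{Intervals and greedy rules.}
Splitting a vote into its top segments, which are intervals on an SP-axis, is the idea behind the integer program of Peters~\cite{Pet18}.
Giving up the interval that reaches furthest to the right is a classical rule in caching~\cite{Bel66} and in interval scheduling~\cite{CL95,FN95}.
Lowering weights, recursing and then repairing the solution is also familiar from the local ratio method~\cite{BBFR04}.
Hitting many intervals with $k$ points has been studied through dynamic programming~\cite{Dam17}, Monge paths~\cite{Sch98} and linear programming~\cite{BH26}.
We are not aware of an earlier appearance of Lemma~\ref{lem:seat}.

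\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$.
Following~\cite{SVX22}, we measure time on a real RAM; real numbers are only added, subtracted and compared.

\paragraph{Chamberlin-Courant voting rule.}
A \emph{profile} consists of a set $V$ of $n$ voters, a set $C$ of $m$ candidates and a \emph{misrepresentation function} $r\colon V\times C\to\mathbb{R}_{\ge0}$.
The \emph{vote} of $v$ is the weak order on $C$ induced by $r(v,\cdot)$.
For a non-empty $X\subseteq C$, let $r(v,X)=\min_{c\in X}r(v,c)$ and $r(X)=\sum_{v\in V}r(v,X)$.
Given a profile and $k\in[m]$, the \textsc{Chamberlin-Courant} problem asks for a set $W\subseteq C$ of size $k$ that minimizes $r(W)$.
This also solves the version that asks for a committee with $r(W)$ at most a given bound.
We assume $n\ge2$, since a single voter is handled in $\Oh(m)$ time.

\paragraph{Single-peaked preference profiles.}
A linear order on $C$ is an \emph{SP-axis} if, for every voter $v$ and every candidate $b$ lying between candidates $a$ and $c$, the inequality $r(v,a)<r(v,b)$ implies $r(v,b)\le r(v,c)$.
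A profile is \emph{single-peaked} if it has an SP-axis.
Taking $a$ to be a best candidate of $v$ shows that $r(v,\cdot)$ is non-decreasing as we move away from $a$ in either direction.

\paragraph{Finding an axis.}
Fitzsimmons and Lackner~\cite{FL20} showed that, for a single-peaked profile of $n$ weak orders on $m$ candidates of which at least one is a linear order, an SP-axis can be found in $\Oh(nm)$ time.\footnote{As in~\cite{SVX22}, we take the linear vote to be available as a ranking.
If it must first be sorted, this adds $\Oh(m\log m)$ time, which is within the $m^{1+o(1)}$ term of their bound.}

\section{Single-Peaked Preferences and Interval Hitting}

Throughout this section we identify the candidates with $1,\dots,m$ in the order of an SP-axis.
An \emph{interval} is a set $\{a,\dots,b\}\subseteq[m]$ with $a\le b$; it \emph{starts} at $a$ and \emph{ends} at $b$.
Our first step is to restate CC as the following problem.

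\begin{definition}[Interval Hitting]
The input is a family of intervals, possibly with repetitions, with non-negative weights $w$, and an integer $k\ge0$.
For $X\subseteq[m]$, let $\miss_w(X)$ be the total weight of the intervals disjoint from $X$.
The goal is to find a set attaining $\opt_k(w)=\min_{|X|\le k}\miss_w(X)$.
\end{definition}

\begin{lemma}\label{lem:intervals}
In $\Oh(nm)$ time we can construct $n$ chains, each of $m-1$ nested intervals, with non-negative weights $w$, and a number $R_0$ such that $r(X)=R_0+\miss_w(X)$ for every non-empty $X\subseteq[m]$.
\end{lemma}
\begin{proof}
Fix a voter $v$ with a best candidate $p_1$.
The lists $p_1-1,\dots,1$ and $p_1+1,\dots,m$ are both sorted by $r(v,\cdot)$.
Merging them gives an order $p_1,p_2,\dots,p_m$ of non-decreasing misrepresentation in which every prefix $I_j=\{p_1,\dots,p_j\}$ is an interval.
For $j<m$, give $I_j$ the weight $r(v,p_{j+1})-r(v,p_j)$.
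If $p_h$ is the first member of $X$ in this order, then $X$ misses exactly $I_1,\dots,I_{h-1}$, whose weights add up to $r(v,X)-r(v,p_1)$.
It remains to sum over the voters.
\end{proof}

For weights $w$ and $x,z\in\{0,\dots,m+1\}$, we use three sums:
\begin{align*}
S_w(x)&=\text{the total weight of the intervals that start at or before $x$},\\
E_w(x)&=\text{the total weight of the intervals that end strictly before $x$},\\
G_w(x,z)&=\text{the total weight of the intervals that lie strictly between $x$ and $z$}.
\end{align*}
The \emph{sweep} turns $w$ into new weights $w'\le w$ as follows.
\begin{quote}
Start with $w'=w$, and perform steps $x=1,\dots,m$ in this order.

\textbf{Step $x$.}
While $S_{w'}(x)>E_w(x)$, consider the intervals $I$ with $w'(I)>0$ that start at or before $x$.
Choose one that ends furthest to the right, breaking ties arbitrarily, and lower $w'(I)$ by $\min\{w'(I),\,S_{w'}(x)-E_w(x)\}$.
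\end{quote}
While the loop runs we have $S_{w'}(x)>E_{w'}(x)$, so some interval of positive weight contains $x$.
Hence the chosen interval exists and contains $x$.
Each lowering either brings a weight to zero or ends the step, so the sweep terminates.
Since weights never increase, the final weights satisfy
\begin{equation}\label{eq:feasible}
S_{w'}(x)\le E_w(x)\qquad\text{for all } 0\le x\le m.
\end{equation}

For $1\le z\le m+1$, let $\pi(z)$ be the last step that lowers an interval ending before $z$, and let $\pi(z)=0$ if there is no such step.
An interval lowered in step $x$ contains $x$, so $\pi(z)<z$.
The next lemma contains all that we need from the greedy choice.

\begin{lemma}\label{lem:pi}
For every $1\le z\le m+1$, the final weights $w'$ have the following properties.
\begin{enumerate}
\item[(a)] If $\pi(z)\le x<z$, then $G_w(x,z)=G_{w'}(x,z)$.
\item[(b)] Over $0\le x<z$, the sum $E_w(x)+G_{w'}(x,z)$ is minimized at $x=\pi(z)$.
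\end{enumerate}
\end{lemma}
\begin{proof}
A lowered interval that ends before $z$ starts at or before $\pi(z)$, which gives (a).

For (b), an interval that ends before $z$ either starts at or before $x$ or lies strictly between $x$ and $z$.
Together with~\eqref{eq:feasible}, this gives
\[
E_{w'}(z)\le S_{w'}(x)+G_{w'}(x,z)\le E_w(x)+G_{w'}(x,z).
\]
It suffices to show that both inequalities are tight for $x=\pi(z)$.
This is clear if $x=0$.
Otherwise, step $x$ chose an interval ending before $z$.
By the greedy rule, from that moment on every interval of positive weight that starts at or before $x$ ends before $z$.
So the first inequality is tight.
Step $x$ lowered some weight, so it finished with $S_{w'}(x)=E_w(x)$.
Later steps lower no interval ending before $z$, and therefore leave $S_{w'}(x)$ unchanged.
So the second inequality is tight as well.
\end{proof}

We can now show that a sweep is worth exactly one seat.

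\begin{lemma}\label{lem:seat}
For every $k\ge1$ we have $\opt_k(w)=\opt_{k-1}(w')$.
Given $\pi$, a sorted optimal set for $(w',k-1)$ can be turned into a sorted optimal set for $(w,k)$ in $\Oh(k)$ time.
\end{lemma}
\begin{proof}
\textbf{Removing a seat.}
Let $X$ be a non-empty optimal set for $(w,k)$, and let $x=\min X$.
Then $\miss_w(X)=E_w(x)+M$, where $M$ is the $w$-weight of the intervals that start after $x$ and are missed by $X$.
An interval missed by $X\setminus\{x\}$ either starts at or before $x$ or is counted in $M$.
By~\eqref{eq:feasible} and $w'\le w$,
\[
\opt_{k-1}(w')\le\miss_{w'}(X\setminus\{x\})\le S_{w'}(x)+M\le E_w(x)+M=\opt_k(w).
\]

\textbf{Adding a seat.}
Let $Y=\{y_1<\dots<y_q\}$, with $q\le k-1$, be optimal for $(w',k-1)$.
Put $y_0=0$ and $y_{q+1}=x_{q+1}=m+1$, and define
\[
x_s=\max\{y_s,\pi(x_{s+1})\}\qquad\text{for } s=q,q-1,\dots,0.
\]
Then $y_s\le x_s<x_{s+1}$ for $0\le s\le q$, and $X=\{x_0,\dots,x_q\}\setminus\{0\}$ is a subset of $[m]$ of size at most $k$.
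For each $0\le s\le q$,
\begin{align*}
E_w(x_s)+G_w(x_s,x_{s+1})
&=E_w(x_s)+G_{w'}(x_s,x_{s+1})\\
&\le E_w(y_s)+G_{w'}(y_s,x_{s+1})\\
&\le E_w(y_s)+G_{w'}(y_s,y_{s+1})+E_w(x_{s+1})-E_w(y_{s+1}).
\end{align*}
The first line is Lemma~\ref{lem:pi}(a).
The second is Lemma~\ref{lem:pi}(b), as $x_s$ is either $y_s$ or $\pi(x_{s+1})$.
The third holds because $w'\le w$ and every interval counted in $G_{w'}(y_s,x_{s+1})$ but not in $G_{w'}(y_s,y_{s+1})$ ends in $\{y_{s+1},\dots,x_{s+1}-1\}$.
Now sum over $s$.
Since $E_w(y_0)=0$ and $x_{q+1}=y_{q+1}$, the $E_w$ terms cancel except for $E_w(x_0)$, and we get
\[
\miss_w(X)=E_w(x_0)+\sum_{s=0}^{q}G_w(x_s,x_{s+1})
\le\sum_{s=0}^{q}G_{w'}(y_s,y_{s+1})=\miss_{w'}(Y)=\opt_{k-1}(w').
\]
With the first part, this proves the equality and the optimality of $X$.
\end{proof}

It remains to bound the cost of repeating the sweep, each time on the output of the previous one.

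\begin{lemma}\label{lem:time}
On the intervals of Lemma~\ref{lem:intervals}, $k\le\min\{n,m\}$ consecutive sweeps and their tables $\pi$ can be computed in $\Oh(nm\log n)$ total time.
\end{lemma}
\begin{proof}
Keep each chain on a stack with its largest interval on top, and pop the top whenever its weight is zero.
The top contains all other intervals of its stack, so the sweep can always choose a top.
During step $x$, a non-empty stack whose top starts at or before $x$ is stored in a binary max-heap, keyed by the end of its top.
Any other non-empty stack waits in a list at the point where its top starts, and enters the heap when the sweep gets there.
After a lowering, we remove the affected stack from the heap and store it again by the same rule.
The heap never holds more than $n$ stacks.

For each point we also maintain the total weight of the intervals starting there and of those ending there.
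Prefix sums of these give $E_w$ at the beginning of a sweep and the running value $S_{w'}(x)$ during it, with constant work per step and per lowering.
To obtain $\pi$, we record for each $b$ the last step that lowers an interval ending at $b$, and take prefix maxima.

Thus a sweep with $\ell$ lowerings takes $\Oh(m+(n+\ell)\log n)$ time, apart from the pops, of which there are at most $nm$ overall.
Over all $k$ sweeps, at most $nm$ lowerings bring a weight to zero.
Each of the others ends a step, so there are at most $km$ of them.
The total time is $\Oh((nm+kn+km)\log n)=\Oh(nm\log n)$.
\end{proof}

Putting the lemmas together gives our result.

\begin{theorem}\label{thm:main}
If an SP-axis is given or at least one vote is a linear order, then \textsc{Chamberlin-Courant} on single-peaked profiles can be solved in $\Oh(nm\log n)$ time.
\end{theorem}
\begin{proof}
If the axis is not given, we find one in $\Oh(nm)$ time~\cite{FL20}.
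If $k\ge n$, we take a best candidate of every voter and fill the remaining seats arbitrarily.
So assume $k\le\min\{n,m\}$.

\textbf{Algorithm.}
Construct the weights $w_0$ of Lemma~\ref{lem:intervals}, and let $w_t$ be the result of sweeping $w_{t-1}$, for $t=1,\dots,k$.
The empty set is optimal for $(w_k,0)$.
Applying Lemma~\ref{lem:seat} to the sweeps in reverse order yields optimal sets for $(w_{k-1},1),\dots,(w_0,k)$.
Extend the last of them arbitrarily to $k$ candidates, which cannot increase the missed weight.
By Lemma~\ref{lem:intervals}, the resulting committee minimizes $r$.

\textbf{Running time.}
The intervals take $\Oh(nm)$ time, the sweeps take $\Oh(nm\log n)$ time by Lemma~\ref{lem:time}, and the $k$ applications of Lemma~\ref{lem:seat} take $\Oh(k^2)=\Oh(nm)$ time.
\end{proof}

\section{Conclusions}

We proved the almost linear bound of~\cite{SVX22} for CC on single-peaked profiles by repeating a single greedy sweep (Theorem~\ref{thm:main}).
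By Lemma~\ref{lem:seat}, the optimal misrepresentation with $t$ seats is $R_0$ plus the total weight left after $t$ sweeps.
Hence $\min\{n,m\}$ sweeps give the optimal values for all committee sizes within the same time bound.

The heap is the only part of our algorithm that takes more than $\Oh(nm)$ time.
Can it be replaced by an equally simple device that makes the running time linear?

\begin{thebibliography}{99}
\small

\bibitem{AKMSW87}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber.
Geometric applications of a matrix-searching algorithm.
\emph{Algorithmica}, 2:195--208, 1987.

\bibitem{AP88}
A.~Aggarwal and J.~K. Park.
Notes on searching in multidimensional monotone arrays.
In \emph{Proceedings of FOCS 1988}, pages 497--512, 1988.

\bibitem{BBFR04}
R.~Bar-Yehuda, K.~Bendel, A.~Freund, and D.~Rawitz.
Local ratio: A unified framework for approximation algorithms.
\emph{ACM Computing Surveys}, 36(4):422--463, 2004.

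\bibitem{Bel66}
L.~A. Belady.
A study of replacement algorithms for a virtual-storage computer.
\emph{IBM Systems Journal}, 5(2):78--101, 1966.

\bibitem{BSU13}
N.~Betzler, A.~Slinko, and J.~Uhlmann.
On the computation of fully proportional representation.
\emph{Journal of Artificial Intelligence Research}, 47:475--519, 2013.

\bibitem{BH26}
J.~Brank and T.~Ho\v{c}evar.
Concavity of cardinality-constrained interval stabbing and interval cover problems.
arXiv:2611.34089, 2026.

\bibitem{CL95}
M.~C. Carlisle and E.~L. Lloyd.
On the $k$-coloring of intervals.
\emph{Discrete Applied Mathematics}, 59(3):225--235, 1995.

\bibitem{CC83}
J.~R. Chamberlin and P.~N. Courant.
Representative deliberations and representative decisions: Proportional representation and the Borda rule.
\emph{American Political Science Review}, 77(3):718--733, 1983.

\bibitem{CL26}
S.~Chi and J.~Lian.
A deterministic $O(n\log n)$ algorithm for fixed-link shortest paths in concave Monge graphs.
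arXiv:2611.37194, 2026.

\bibitem{CE21}
A.~Constantinescu and E.~Elkind.
Proportional representation under single-crossing preferences revisited.
In \emph{Proceedings of AAAI 2021}, 2021.

\bibitem{Dam17}
P.~Damaschke.
Refined algorithms for hitting many intervals.
\emph{Information Processing Letters}, 118:117--122, 2017.

\bibitem{FN95}
U.~Faigle and W.~M. Nawijn.
Note on scheduling intervals on-line.
\emph{Discrete Applied Mathematics}, 58(1):13--17, 1995.

\bibitem{FW98}
S.~Felsner and L.~Wernisch.
Maximum $k$-chains in planar point sets: Combinatorial structure and algorithms.
\emph{SIAM Journal on Computing}, 28(1):192--209, 1998.

\bibitem{FL20}
Z.~Fitzsimmons and M.~Lackner.
Incomplete preferences in single-peaked electorates.
\emph{Journal of Artificial Intelligence Research}, 67:797--833, 2020.

\bibitem{Pet18}
D.~Peters.
Single-peakedness and total unimodularity: New polynomial-time algorithms for multi-winner elections.
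In \emph{Proceedings of AAAI 2018}, pages 1169--1176, 2018.

\bibitem{PRZ08}
A.~D. Procaccia, J.~S. Rosenschein, and A.~Zohar.
On the complexity of achieving proportional representation.
\emph{Social Choice and Welfare}, 30(3):353--362, 2008.

\bibitem{Sch98}
B.~Schieber.
Computing a minimum weight $k$-link path in graphs with the concave Monge property.
\emph{Journal of Algorithms}, 29(2):204--222, 1998.

\bibitem{SVX22}
K.~Sornat, V.~Vassilevska Williams, and Y.~Xu.
Near-tight algorithms for the Chamberlin-Courant and Thiele voting rules.
In \emph{Proceedings of IJCAI 2022}, 2022.
Theorem numbers refer to the full version, arXiv:2212.14173.

\bibitem{Vie77}
G.~Viennot.
Une forme g\'eom\'etrique de la correspondance de Robinson-Schensted.
In \emph{Combinatoire et repr\'esentation du groupe sym\'etrique}, Lecture Notes in Mathematics 579, pages 29--58. Springer, 1977.

\end{thebibliography}

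\end{document}
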